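\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bc}{\mathbf C}\newcommand{\br}{\mathbf R}\newcommand{\bq}{\mathbf Q}
\newcommand{\bz}{\mathbf Z}\newcommand{\bn}{\mathbf N}\newcommand{\sone}{\mathbf S^1}
\newcommand{\sA}{\mathsf A}\newcommand{\sR}{\mathsf R}\newcommand{\sT}{\mathsf T}
\newcommand{\cM}{\mathcal M}\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\gp}{\mathrm{gp}}\newcommand{\tp}{\mathrm{top}}\newcommand{\lag}{\mathrm{log}}
\newcommand{\id}{\mathrm{id}}\newcommand{\ch}{\mathrm{ch}}\newcommand{\cv}{\mathrm{cv}}
\newcommand{\sq}{\mathrm{sq}}\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}\newcommand{\ep}{\epsilon}\newcommand{\ov}{\overline}
\newcommand{\ext}{{\textstyle\bigwedge}}\newcommand{\wext}{\widetilde{\ext}{}^2}
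\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Log Fibers and Nearby Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a proper, smooth, and exact morphism of fine saturated log
analytic spaces is determined topologically, near any point of an arbitrary
base, by its log fiber over that point. This includes a conjecture of Achinger
and Ogus, who treated vertical families over a disc. We then compute the $d_2$
differentials of the integral nearby cycles spectral sequence, which they
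determined up to a factor of $q!$. The answer is their log Chern class formula
plus an explicit class killed by $2$. This class vanishes for semistable
degenerations but not for all projective log smooth ones, so that the best
factor is $2$ for every $q\ge2$. We also describe the higher differential $d_r$
after inverting $r!$.
\end{abstract}

\tableofcontents

\section{Introduction}

The special fiber of a degenerating family says little about the neighboring
fibers, but its log structure says a great deal. The link is the Betti
realization of Kato and Nakayama \cite{KN}. For a fine saturated log analytic
space $X$, this is a proper map $\tau_X\colon X_\lag\to X_\tp$ whose fiber over
$x$ is a torsor under the torus $\Hom(\ocM_{X,x},\sone)$. Achinger and Ogus
\cite{AO} used it to prove two theorems. The first reconstructs a family from
its log fiber, and the second computes the monodromy and the $d_2$ differentials
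of its nearby cycles. Each comes with a restriction, and our aim is to remove
both restrictions.

Let $f\colon X\to Y$ be proper, (log) smooth, and exact. Nakayama and Ogus
\cite{NO}, extending work of Usui \cite{Us} on semistable families, showed that
$f_\lag$ is a fiber bundle. When $Y$ is a log disc and $f$ is vertical, it
follows that the germ of $X_\tp$ is the mapping cylinder of $\tau$ on the log
fiber \cite[Theorem 4.1.1]{AO}. Over a base of higher dimension, $\tau_X$
collapses tori over other points of $Y$ as well, and an arbitrary trivialization
of $f_\lag$ gives no control over them. Achinger and Ogus conjectured that, for
$Y$ a neighborhood of the vertex of an affine toric variety, $X_\tp$ is
nevertheless an explicit quotient built from the log fiber
\cite[Conjecture 4.1.5]{AO}. Theorem~\ref{germ.t} proves this with no hypothesis
on $Y$. Near $y\in Y$ we find a homeomorphism
\[
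 X_{y,\lag}\times_{y_\lag}Y_\lag\xrightarrow{\ \sim\ }X_\lag
\]
under which the fibers of $\tau_X$ are described by orbits of explicit subtori.

The local model comes from the moment map, as in \cite{NO}. There the passage
from local to global rests on a theorem of Siebenmann \cite{Si}, which does not
keep track of the tori. We replace it by cutting and pasting. We cut $X$ along
real hypersurfaces into blocks on which the moment map applies, and we reconcile
the trivializations of adjacent blocks inside a collar, by contracting the base.
To make such a contraction available, we first extend the family to a toric base
in the $C^\infty$ category.

Now let $X\to S$ be a saturated morphism to a split log point, and let
$M:=\cM^\gp_{X/S}$. The cohomology sheaves of the nearby cycle complex
$\Psi_{X/S}$ are the $\ext^qM$, and $d_2$ is induced by maps
$\delta^q\colon\ext^qM\to\ext^{q-1}M[2]$. By \cite[Theorem 4.2.2]{AO}, one has
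$q!\,\delta^q=q!\,\ch^q$, where $\ch^q$ is contraction with the log Chern class.
Theorem~\ref{nearby.t} gives the exact formula
\[
 \delta^q=\ch^q+\cv^q_M,\qquad 2\,\cv^q_M=0,
\]
in which $\cv^q_M$ is an explicit map that depends only on the sheaf $M$. The
correction vanishes when $X/S$ is semistable. For every $q\ge2$ it is nonzero
for a suitable projective vertical degeneration. The same theorem describes
$d_r$ away from the primes $p\le r$.

Several ingredients of this second result have appeared before. For $q=2$ and
$M$ locally constant, $\cv^2_M$ is the class of Charlap and Vasquez \cite{CV},
in the form given to it by Petrov \cite{Pe} and by Petrov and Skorobogatov
\cite{PS}, who computed this differential for semiabelian varieties. Kubrak,
Shuklin, and Zakharov \cite{KSZ} identified $R\tau_{X*}\bz$ with a derived
binomial ring, and we use a cosimplicial version of their description. Achinger
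and Suh \cite{AS} proved the uncorrected formula for commutative differential
graded algebras. They asked whether integral nearby cycles have such models,
with a view to refining \cite[Theorem 4.2.2]{AO}. We obtain that refinement for
semistable degenerations and show that it is false in general.

We work over $\bc$ and do not treat the Kummer \'etale variants of
\cite[\S6.3]{AO}. For $r\ge3$ we give no closed formula for $d_r$ at the primes
$p\le r$.

\section{Homological preliminaries}

\subsection{Notation and conventions}

We work with abelian sheaves on a topological space and keep the signs of
\cite[\S2.1]{AO}. For a complex $K$, the attachment map
$\delta^q_K\colon\cH^q(K)\to\cH^{q-1}(K)[2]$ is the shift of the connecting
morphism of $\tau_{[q-1,q]}K$. It is natural in $K$ and induces $d_2$. We
identify a cosimplicial sheaf with its normalized complex. For torsion free
cosimplicial sheaves, the termwise tensor product computes the derived tensor
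product, and the termwise divided power $\Gamma^q$ computes $L\Gamma^q$. We
write $\eta_i$ for the comultiplications $\ext^q\to\ext^i\ot\ext^{q-i}$ and
$\Gamma^q\to\Gamma^i\ot\Gamma^{q-i}$.

A \emph{sheaf of lattices} is a sheaf $M$ whose stalks are free of finite rank.
Let $\wext M$ be the quotient of $M\ot M$ by the sections $x\ot x'+x'\ot x$. The
map $\sq(x):=x\ot x$ is additive, and there is an exact sequence
\begin{equation}\label{alpha.e}
 0\longrightarrow M/2\xrightarrow{\ \sq\ }\wext M\longrightarrow\ext^2M\longrightarrow0 .
\end{equation}

\begin{definition}
Let $\alpha_M\colon\ext^2M\to M/2[1]$ be the class of \eqref{alpha.e}, and let
$\cv_M\colon\ext^2M\to M[2]$ be its composite with the Bockstein map. Put
$\cv^1_M:=0$, and for $q\ge2$ let $\cv^q_M$ be the composite
\[
 \ext^qM\xrightarrow{\eta_2}\ext^2M\ot\ext^{q-2}M
 \xrightarrow{\cv_M\ot\id}M[2]\ot\ext^{q-2}M\xrightarrow{\rm mult}\ext^{q-1}M[2].
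\]
\end{definition}

These maps are killed by $2$, are natural in $M$, and commute with pullback.

\subsection{Binomial polynomials and divided powers}\label{bin.ss}

Let $A$ be a torsion free abelian group with a nonzero element $\one$ such that
$E:=A/\bz\one$ is torsion free. Put $U:=\Sym(A\ot\bq)/(\one-1)$, and let $U_n$
be its part of degree at most $n$. Let $B\subseteq U$ be the subring generated
by all $\binom an$ with $a\in A$, and let $B_n:=B\cap U_n$. These constructions
are functorial in $(A,\one)$ and commute with filtered unions. So assertions
about them can be checked when $A$ has a finite basis $\one,e_1,\dots,e_s$.

In that case $B$ is the ring of integer valued polynomials in the $e_i$, and
$B_n$ has as basis the products $\binom eI=\prod\binom{e_i}{n_i}$ with
$|I|=\sum n_i\le n$. Hence $B_1=A$ and $B_n/B_{n-1}=\Gamma^nE$. A
\emph{binomial ring} is a torsion free commutative ring closed under the
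operations $\binom{\cdot}{n}$. A homomorphism from $A$ to such a ring that sends
$\one$ to $1$ extends uniquely to a ring homomorphism on $B$.

There is an exact sequence
\begin{equation}\label{w2.e}
 0\longrightarrow\Sym^2E\longrightarrow\Gamma^2E\xrightarrow{\ w_2\ }E/2\longrightarrow0,
 \qquad w_2(x^{[2]})=x .
\end{equation}
Put $w_q:={\rm mult}\circ(w_2\ot\id)\circ\eta_2\colon\Gamma^qE\to(\Gamma^{q-1}E)/2$.
Let $\iota\colon\Gamma^qA\to U_q$ be the map $a^{[q]}\mapsto a^q/q!$.

\begin{lemma}\label{bin.l}
Let $q\ge2$, let $C_q:=B_q/B_{q-2}$, and let $D_q$ be the image of $\iota$ in
$U_q/U_{q-2}$. The following hold functorially in $(A,\one)$.
\begin{enumerate}
\item $C_q$ and $D_q$ are extensions of $\Gamma^qE$ by $\Gamma^{q-1}E$. Their
Baer difference is the pullback along $w_q$ of
$0\to\Gamma^{q-1}E\xrightarrow{2}\Gamma^{q-1}E\to(\Gamma^{q-1}E)/2\to0$.
\item $D_q$ is the pullback along $\eta_1$ of
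$0\to\Gamma^{q-1}E\to A\ot\Gamma^{q-1}E\to E\ot\Gamma^{q-1}E\to0$.
\item Let $r\ge2$. After $r!$ is inverted, the map $\Gamma^qA\to U_q/U_{q-r}$
has image $B_q/B_{q-r}$, and its kernel has a filtration with quotients
$\Gamma^{q-j}E$ for $r\le j\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma^qA$ has the basis $\one^{[j]}e^{[I]}$ with $j+|I|=q$, and
$\iota(\one^{[j]}e^{[I]})=e^{[I]}/j!$. So the kernel of
$\Gamma^qA\to U_q/U_{q-r}$ is $\sum_{j\ge r}\one^{[j]}\Gamma^{q-j}A$, which is
filtered as stated. Expanding $(1+t)^x=\exp(x\log(1+t))$ gives
\[
 \binom xn=\sum_j c_{n,j}\,x^{[n-j]},
\]
where $c_{n,j}$ is the coefficient of $t^j$ in $(\log(1+t)/t)^{n-j}$. Thus
$c_{n,0}=1$, $c_{n,1}=-(n-1)/2$, and $c_{n,j}\in\bz[1/(j+1)!]$. Modulo
$U_{q-r}$, the elements $\binom eI$ and the elements $e^{[I]}$ with
$q-r<|I|\le q$ are therefore related by a unitriangular matrix over
$\bz[1/r!]$. This proves (3).

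For $|I|=q$ we obtain
\[
 \binom eI\equiv e^{[I]}-\frac12\sum_{i\,:\,n_i\ge2}e_i\cdot e^{[I-2_i]}\pmod{U_{q-2}},
\]
where $I-2_i$ is $I$ with $n_i$ lowered by $2$. The sum reduces to
$w_q(e^{[I]})$ modulo $2$. So the map $(c,d)\mapsto2(c-d)$ from
$C_q\times_{\Gamma^qE}D_q$ to $\Gamma^{q-1}E$ induces the morphism of extensions
required in (1).

Finally, the map $\Gamma^qA\to A\ot\Gamma^{q-1}E$ induced by $\eta_1$ kills
$\one^{[j]}e^{[I]}$ for $j\ge2$ and sends $\one\cdot e^{[I]}$ to
$\one\ot e^{[I]}$. This gives (2).
\end{proof}

\subsection{Attachment maps of binomial rings}

\begin{theorem}\label{abstract.t}
Let $R^\bullet$ be a cosimplicial sheaf of binomial rings, with associated
complex $\Psi$. Suppose that $\cH^0(\Psi)=\bz$, that $M:=\cH^1(\Psi)$ is a sheaf
of lattices, and that cup product identifies $\ext^qM$ with $\cH^q(\Psi)$ for
all $q$. Then for $q\ge1$:
\begin{enumerate}
\item $\delta^q_\Psi=(\delta^1_\Psi\ot\id)\circ\eta_1+\cv^q_M$.
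\item For $r\ge2$ there is an isomorphism, natural in $R^\bullet$,
\[
 \tau_{[q-r+1,q]}\Psi\ot\bz[1/r!]\cong
 \tau_{\ge q-r+1}L\Gamma^q(\tau_{\le1}\Psi)\ot\bz[1/r!].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $q\ge2$. Let $A^\bullet\subseteq R^\bullet$ correspond to
$\tau_{\le1}\Psi$ under the Dold--Kan equivalence, and put
$E^\bullet:=A^\bullet/\bz$. The normalized complex of $E^\bullet$ is the
injection of $R^0/\bz$ into the sheaf of normalized $1$-cocycles. So $E^\bullet$
is torsion free and represents $M[-1]$. We apply the functors of
\S\ref{bin.ss} termwise and sheafify.

We first recall why $\Gamma^nE^\bullet$ represents $\ext^nM[-n]$, the
identification being given by cup product. Since $M_x$ is free, the stalk
$E_x^\bullet$ is homotopy equivalent to the cosimplicial group attached to
$M_x[-1]$. Applying $\Gamma$ to the latter gives the cobar complex of the
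coalgebra $\Gamma M_x$. Its cohomology ring is
$\Ext_{\Sym(M_x^\vee)}(\bz,\bz)=\ext M_x$, with $\ext^n$ in weight $n$ and
degree $n$. The comultiplication of $\Gamma E^\bullet$ is a ring homomorphism
for which $M$ is primitive, so it induces the comultiplication of $\ext M$.

As $B_n^\bullet/B_{n-1}^\bullet=\Gamma^nE^\bullet$, the sheaf
$\cH^i(B_n^\bullet)$ is $\ext^iM$ for $i\le n$ and is zero for $i>n$. The ring
homomorphism $B^\bullet\to R^\bullet$ is the identity on $\cH^0$ and $\cH^1$.
Hence it is a quasi-isomorphism, and it identifies $B_n^\bullet$ with
$\tau_{\le n}\Psi$. (This is the cosimplicial form of the formula of
\cite{KSZ}.) In particular $B_q^\bullet/B_{q-r}^\bullet$ represents
$\tau_{[q-r+1,q]}\Psi$. The kernel in Lemma~\ref{bin.l}(3) has cohomology only
in degrees $\le q-r$, and (2) follows.

It also follows that $\delta^q_\Psi[-q]$ is the connecting morphism of the
extension $C_q^\bullet$. By Lemma~\ref{bin.l}(1), this is the sum of the
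connecting morphism of $D_q^\bullet$ and the composite of $w_q$ with the
Bockstein map. By Lemma~\ref{bin.l}(2), there is a map
\[
 D_q^\bullet\longrightarrow A^\bullet\ot\Gamma^{q-1}E^\bullet
 \cong\tau_{\le1}\Psi\ot\ext^{q-1}M[1-q]
\]
which induces the identity on $\cH^{q-1}$ and $\eta_1$ on $\cH^q$. The
attachment map of the target is $\delta^1_\Psi\ot\id$ by
\cite[Lemma 2.1.2]{AO}. So $D_q^\bullet$ contributes
$(\delta^1_\Psi\ot\id)\circ\eta_1$.

The Bockstein map commutes with multiplication by $\Gamma^{q-2}E^\bullet$. So it
remains to identify $w_2\colon\ext^2M[-2]\to M/2[-1]$ with $\alpha_M[-2]$. Signs
do not matter here, as these maps are killed by $2$. By \eqref{w2.e},
$\Sym^2E^\bullet$ has cohomology only in degree $2$, and $w_2$ is the class of
the extension
\[
 0\longrightarrow M/2\xrightarrow{\ \partial\ }\cH^2(\Sym^2E^\bullet)
 \longrightarrow\ext^2M\longrightarrow0 .
\]
Cup product is anticommutative, so it gives a map
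$\wext M\to\cH^2(\Sym^2E^\bullet)$ over $\ext^2M$. If $x\in E^1$ is a cocycle,
then $d^1x=d^0x+d^2x$, and the coboundary of $x^{[2]}$ is
$-d^0x\cdot d^2x=-x\cup x$. Thus $\partial(x)=x\cup x$, and our map is an
isomorphism from \eqref{alpha.e} to this extension.
\end{proof}

\section{Logarithmic preliminaries}

\subsection{Notation and conventions}

Our references for log geometry are \cite{Ka,Og}. Analytic spaces are Hausdorff,
and smoothness of morphisms is meant in the logarithmic sense. For a sharp toric
monoid $Q$, put
\[
 \sA_Q:=\Hom(Q,\bc),\qquad \sR_Q:=\Hom(Q,\br_{\ge0}),\qquad \sT_Q:=\Hom(Q,\sone),
\]
where the targets are multiplicative monoids. Then
$\sA_{Q,\lag}=\sR_Q\times\sT_Q$, and $\tau$ is multiplication. The
\emph{support} of $a\in\sA_Q$ is the face $\{q:a(q)\ne0\}$. The \emph{vertex}
$v$ is the point with support $0$. We fix a finite set $\Sigma$ of nonzero
generators of $Q$, which embeds $\sA_Q$ in $\bc^\Sigma$, and we put
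\[
 \nu(a):=\sum_{q\in\Sigma}|a(q)|^2 .
\]

Let $Q_\br:=Q^\gp\ot\br$, and let $Q^\vee\subseteq Q_\br^*$ be the dual cone. For
a face $G$, let $G^\perp$ be the face of $Q^\vee$ that vanishes on $G$. Angle
brackets denote the face generated by a subset.

An inclusion $P\subseteq Q$ of sharp toric monoids is \emph{critically exact} if
$P\to Q/H$ is exact for every face $H$ with $H\cap P=0$. Dually, each such
$H^\perp$ maps onto $P^\vee$.

\subsection{The moment map}

Let $P\subseteq Q$ be critically exact. Write $\ov q$ for the image of $q$ in
$Q_\br/P_\br$. For a face $G$ of $Q$, let $\ov C_G$ be the cone spanned by its
image, and let $\ov C^\circ_G$ be the relative interior of that cone. Put
$\ov C:=\ov C_Q$. The next lemma is known (see \cite[\S2]{NO} and
\cite[I.4]{Og}), and we include a short proof.

\begin{lemma}\label{cones.l}
Let $F$ be a face of $P$.
\begin{enumerate}
\item If $G$ is a face of $Q$ with $G\cap P=F$, then $G^\perp\to F^\perp$ is
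surjective and $G_\br\cap P_\br=F_\br$.
\item $\ov C$ is the disjoint union of the $\ov C^\circ_G$ with $G\cap P=F$.
\item If $H$ is a face of $Q$ with $H\cap P=0$ and $G=\langle H,F\rangle$, then
$G\cap P=F$ and $\ov C^\circ_H\subseteq\ov C^\circ_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L\in P^\vee$, let $\Delta_L:=\{\ell\in Q^\vee:\ell|_P=L\}$, a nonempty
polyhedron. Suppose that $L$ is interior. Each vertex of $\Delta_L$ lies in the
relative interior of some $H^\perp$ with $H\cap P=0$. For such an $H$, the map
$H^\perp\to P^\vee$ is injective, hence bijective. Let $s_1,\dots,s_m$ be the
inverses of all bijections of this form. Then
\[
 \Delta_L=\operatorname{conv}\{s_i(L)\}+\Delta_0
\]
for interior $L$, and hence for all $L$ by passage to the limit.

Now take $\ell$ in the relative interior of $G^\perp$. Then $L:=\ell|_P$ lies in
the relative interior of $F^\perp$. As $G^\perp$ is a face, the displayed formula
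puts some $s_i(L)$ in $G^\perp$. Hence $s_i(F^\perp)\subseteq G^\perp$, which
proves the surjectivity in (1). The equality in (1) follows by duality.

Fix $L$ in the relative interior of $F^\perp$. By (1), $\Delta_L$ meets the
relative interior of $G^\perp$ if and only if $G\cap P=F$. These $G$ therefore
index the nonempty faces of $\Delta_L$, and the corresponding inner normal cones
are the $\ov C_G$. The normal cones form a fan whose support is the dual $\ov C$
of $\Delta_0$. This is (2).

For (3), lift $L$ to $H^\perp$. The lift vanishes on $G$, so $G\cap P=F$. The sum
of relative interior points of the cones of $H$ and $F$ lies in the relative
interior of the cone of $G$. This gives the inclusion.
\end{proof}

The following is the local theorem of Nakayama and Ogus \cite[\S2]{NO}, refined
so as to preserve the boundary of a ball. Let $g\colon\sR_Q\to\sR_P$ be
restriction, and put $K_\ep:=\{a\in\sR_Q:\nu(a)\le\ep\}$.

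\begin{proposition}\label{local.p}
For every $\ep>0$ there are a neighborhood $V$ of $v$ in $\sR_P$ and a
homeomorphism over $V$
\[
 \gamma\colon(K_\ep\cap g^{-1}(v))\times V\longrightarrow K_\ep\cap g^{-1}(V)
\]
such that $\gamma(a,v)=a$, such that $\nu(\gamma(a,\rho))=\ep$ if and only if
$\nu(a)=\ep$, and such that
\[
 \supp\gamma(a,\rho)=\langle\supp a,\supp\rho\rangle .
\]
\end{proposition}

\begin{proof}
Put $\mu(a):=\sum_{q\in\Sigma}a(q)^2\,\ov q\in\ov C$. Fix $\rho\in\sR_P$ with
support $F$. The fiber $g^{-1}(\rho)$ is the disjoint union, over the faces $G$
with $G\cap P=F$, of its subsets $O_G$ of points with support $G$. Each $O_G$ is
a torsor under the dual of $G_\br/F_\br$, and $G_\br/F_\br$ is the span of
$\ov C_G$ by Lemma~\ref{cones.l}(1). After the choice of an origin in $O_G$,
\[
 \nu(\lambda)=\sum_{q\in\Sigma\cap G}c_q\,e^{\lambda(\ov q)},\qquad c_q>0 .
\]
This function has differential $\mu$ and positive definite Hessian $\mathsf h$.
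For $m\in\ov C_G^\circ$, the function $\nu(\lambda)-\lambda(m)$ tends to
$+\infty$ at infinity, so it has a unique critical point. Hence
$\mu\colon O_G\to\ov C^\circ_G$ is a diffeomorphism. By Lemma~\ref{cones.l}(2),
$\mu\colon g^{-1}(\rho)\to\ov C$ is bijective. Let $a_\rho$ be its inverse.

For $m\ne0$ and $t>0$, the points $a_\rho(tm)$ lie in a single $O_G$, and
\[
 \frac{d}{dt}\,\nu(a_\rho(tm))=t\,\mathsf h^{-1}(m,m)>0 .
\]
The function $\nu(a_\rho(tm))$ is unbounded, because $|\mu|$ is at most a
constant multiple of $\nu$. It is continuous at $t=0$, because for $t\le1$ the
path stays in a compact subset of the fiber, on which $\mu$ is an embedding. In
particular $\nu_0(\rho):=\nu(a_\rho(0))$ is the minimum of $\nu$ on
$g^{-1}(\rho)$.

We claim that $\nu_0<\ep$ on a neighborhood $V$ of $v$. Since $Q^\vee\to P^\vee$
is surjective, every homomorphism $P\to(0,1]$ extends to a homomorphism
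$Q\to(0,1]$. By density and compactness, the same holds with $[0,1]$ in place of
$(0,1]$. Take $\ell$ in the interior of $Q^\vee$ and $s>0$ small. Then $\nu<\ep$
on $s^\ell\cdot\Hom(Q,[0,1])$, and the image $s^\ell\cdot\Hom(P,[0,1])$ of this
set is a neighborhood of $v$. This proves the claim. The function $\nu_0$ is
continuous on $V$, because $(\mu,g)$ is an embedding on the compact set $K_\ep$.

Let $\ov C_1$ be the closed unit ball of $\ov C$ for some norm. Define
\[
 \Theta\colon K_\ep\cap g^{-1}(V)\to\ov C_1\times V,\qquad
 \Theta(a):=\left(\frac{\nu(a)-\nu_0(g(a))}{\ep-\nu_0(g(a))}\cdot
 \frac{\mu(a)}{|\mu(a)|},\ g(a)\right),
\]
where the first coordinate is $0$ if $\mu(a)=0$. By the above, $\Theta$ is a
continuous bijection between spaces that are proper over $V$. So it is a
homeomorphism. It carries $\{\nu=\ep\}$ to the unit sphere, and it carries
$O_G\cap K_\ep$ to $(\ov C^\circ_G\cap\ov C_1)\times\{\rho\}$. Put
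$\gamma(a,\rho):=\Theta^{-1}(m,\rho)$, where $\Theta(a)=(m,v)$. The formula for
the support is Lemma~\ref{cones.l}(3).
\end{proof}

\subsection{Differentiable families}

Let $y$ be a point of a fine saturated log analytic space $Y$, and put
$P:=\ocM_{Y,y}$. After shrinking $Y$, choose a chart $Y\to\sA_P$ that splits
$\cM_{Y,y}\to P$, and choose an embedding of the underlying space in $\bc^n$. We
may then regard $Y$ as a strict closed subspace of an open subset $Y'$ of
$\sA_P\times\bc^n$, with $y=(v,0)$.

\begin{lemma}\label{chart.l}
Let $f\colon X\to Y$ be a smooth morphism of fine saturated log analytic spaces
which is exact at the points of $X_y$. Let $x\in X_y$ and $Q:=\ocM_{X,x}$. Then
$P\subseteq Q$ is critically exact, and the germ of $X$ at $x$ is isomorphic
over $Y$ to the germ of $(Y\times_{\sA_P}\sA_Q)\times\bc^k$ at $(y,v,0)$, for
some $k$.
\end{lemma}

\begin{proof}
Exactness makes $P^\gp\to Q^\gp$ injective. The group $\cO^*_{X,x}$ is
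divisible, so $\cM_{X,x}\to Q$ has a splitting that extends the given map on
$P$. Choose $q_i\in Q$ giving a basis of $Q_\br/P_\br$. Choose
$z_1,\dots,z_k\in\mathfrak m_x$ so that the $d\log q_i$ and the $dz_j$ form a
basis of $\Omega^1_{X/Y}(x)$. The resulting map to
$(Y\times_{\sA_P}\sA_Q)\times\bc^k$ is strict and \'etale near $x$
\cite[\S3]{Ka}, so it is a local isomorphism. Every face $H$ with $H\cap P=0$ is
the support of points of $X_y$ arbitrarily near $x$. Exactness at these points
is critical exactness.
\end{proof}

A \emph{chart} over $Y$ is an open subset of the inverse image of $Y$ in
$\sA_Q\times\bc^n\times\bc^k$, where $P\subseteq Q$ is critically exact. We write
$(a,w,z)$ for its points. It carries the sheaf $\mathcal C^\infty$ of complex
valued functions that extend locally to $C^\infty$ functions on
$\bc^\Sigma\times\bc^n\times\bc^k$. It also carries the log structure
$\cM\to\mathcal C^\infty$ associated to $Q$.

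A \emph{differentiable family} over $Y$ is a Hausdorff space over $Y$, with a
sheaf of functions $\mathcal C^\infty$, a log structure $\cM$, and a
homomorphism $P\to\cM$, which is locally isomorphic to charts. Its Betti
realization is defined as usual, and in a chart is obtained by replacing $\sA_Q$
with $\sR_Q\times\sT_Q$. A chart is \emph{centered} at $x$ if $x=(v,0,0)$. By
Lemma~\ref{chart.l}, applied to the holomorphic models, a differentiable family
has a chart centered at each point over $y$. By the same lemma, a smooth exact
morphism $X\to Y$ defines a differentiable family near $X_y$, with the same Betti
realization.

The proof of the next result follows the gluing argument of Whitney and Bruhat
for complexifications \cite{WB}.

\begin{proposition}\label{extend.p}
Let $X$ be a differentiable family over $Y$ with $X_y$ compact. Then some
neighborhood of $X_y$ is the restriction to $Y$ of a differentiable family over
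$Y'$.
\end{proposition}

\begin{proof}
Call a compact set $K\subseteq X_y$ \emph{extendable} if it has a neighborhood
that is the restriction of a family over $Y'$. Compact subsets of charts are
extendable. So it suffices to show that $K_1\cup K_2$ is extendable when $K_1$ is
extendable and $K_2$ lies in a chart. Let $X_i\supseteq K_i$ be the
corresponding open sets and $X_i'$ their extensions, with $X_2'$ a chart for a
monoid $Q$. Put $K:=K_1\cap K_2$.

We first extend the inclusion $X_1\cap X_2\to X_2'$ to a neighborhood of $K$ in
$X_1'$. A morphism to $X_2'$ is given by $k$ functions and a homomorphism
$Q\to\cM$ that extends the given one on $P$. In a centered chart on the source,
the germ of this homomorphism amounts to a map of monoids together with a
$C^\infty$ map to the Lie group $\Hom(Q^\gp/P^\gp,\bc^*)$. So extensions exist
locally. Using the exponential map, we see that their germs along $K$ form a
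torsor under the sheaf of germs of $C^\infty$ maps
\[
 X_1'\longrightarrow\Hom(Q^\gp/P^\gp,\bc)\oplus\bc^k
\]
that vanish on $X_1$. This sheaf admits partitions of unity, so the torsor has a
section over $K$. We obtain an open neighborhood $O$ of $K$ in $X_1'$, with
$O\cap X_1\subseteq X_2$, and a morphism $e\colon O\to X_2'$ which is the
identity over $Y$.

In charts centered at $x\in K$ and at $e(x)$, this morphism has the form
\[
 (a,w,z)\longmapsto(u(a,w,z)\,a,\ w,\ z'(a,w,z)).
\]
Here $u$ takes values in the complex torus acting on the toric factor, and
$z\mapsto z'(v,0,z)$ is a local diffeomorphism. Extend $u$ and $z'$ to the
ambient affine space. The extended map has invertible, block triangular Jacobian
at the origin, and it preserves the toric variety and its complement. Hence $e$
is a local isomorphism at $x$. Since $e$ is injective on the compact set $K$, we
may shrink $O$ so that $e$ is an open embedding.

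Choose a compact neighborhood $N$ of $K$ in $O$. Consider two closed subsets of
$X_1'\times X_2'$: the graph of $e$ over the frontier of $N$, and the set of
pairs $(x,x)$ with $x\in X_1\cap X_2$ outside the interior of $N$. Both miss
$K_1\times K_2$. Hence both miss $O_1\times O_2$ for suitable open sets
$O_i\supseteq K_i$ of $X_i'$. Glue $O_1$ to $O_2$ by the restriction of $e$ to
the interior of $N$. The graph of this gluing is closed in $O_1\times O_2$, so
the result is Hausdorff. Over $Y$ the gluing is that of $X$, so the result
restricts to a neighborhood of $K_1\cup K_2$ in $X$.
\end{proof}

\section{Logarithmic degeneration}

\subsection{Germs of families}

Let $f\colon X\to Y$ be a morphism of fine saturated log analytic spaces, let
$y\in Y$, and choose a chart $Y\to\sA_P$ as above. The chart identifies $y_\lag$
with $\sT_P$ and defines a retraction $Y_\lag\to y_\lag$. For $x\in X_y$ and a
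face $F$ of $P$, put
\[
 \sT_{x,F}:=\Hom(\ocM_{X,x}/\langle F\rangle,\sone)\subseteq\Hom(\ocM_{X,x},\sone).
\]
For $\xi,\xi'\in X_{y,\lag}$, write $\xi\sim_F\xi'$ if they lie over the same
point $x$ and belong to the same orbit of $\sT_{x,F}$. This relation depends only
on the log fiber $X_y\to y$.

\begin{theorem}\label{germ.t}
Suppose that $f$ is proper, smooth, and exact. After $Y$ is replaced by a
neighborhood of $y$, there is a homeomorphism
\[
 h\colon X_{y,\lag}\times_{y_\lag}Y_\lag\longrightarrow X_\lag
\]
over $Y_\lag$, equal to the identity over $y_\lag$, with the following property.
One has $\tau_Xh(\xi,\eta)=\tau_Xh(\xi',\eta')$ if and only if
$\tau_Y(\eta)=\tau_Y(\eta')$ and $\xi\sim_F\xi'$, where $F$ is the support of the
image of $\tau_Y(\eta)$ in $\sA_P$.
\end{theorem}

The proof occupies Section~\ref{proof.s}. The map $\tau_Xh$ is proper and
surjective, so it presents $X_\tp$ as a quotient. Consequently two such families
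over $Y$ with isomorphic log fibers over $y$ are homeomorphic over a
neighborhood of $y$. Exactness cannot be omitted: for the log blowup of the
origin in $\sA_{\bn^2}$, the fibers of $f_\lag$ jump from points to intervals.

\begin{corollary}[{\cite[Conjecture 4.1.5]{AO}}]
Let $V$ be an open neighborhood of $v$ in $\sR_P$, let
$Y:=\{t\in\sA_P:|t|\in V\}$, and let $f\colon X\to Y$ be proper, smooth, and
exact, with $X$ fine and saturated. After $V$ is shrunk, there is a quotient map
\[
 X_{v,\lag}\times V\longrightarrow X_\tp
\]
covering $\tau_Y\colon v_\lag\times V\to Y_\tp$. It identifies $(\xi,\rho)$ with
$(\xi',\rho')$ if and only if $\rho=\rho'$ and $\xi\sim_{\supp\rho}\xi'$.
\end{corollary}

\begin{proof}
Here $Y_\lag=\sT_P\times V$, so the source of $h$ is $X_{v,\lag}\times V$. If
$\xi\sim_{\supp\rho}\xi'$, then the images of $\xi$ and $\xi'$ in $\sT_P$ agree
on $\supp\rho$. Given this, the condition on $\tau_Y$ in Theorem~\ref{germ.t}
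reduces to $\rho=\rho'$.
\end{proof}

\subsection{Differentials of nearby cycles}

Let $S$ be the split log point of a sharp toric monoid $P$, and let $X\to S$ be a
saturated morphism of fine saturated log analytic spaces. We use $2\pi i$ to
identify $\bz(1)$ with $\bz$. Let $\tilde X_\lag$ be the pullback of $X_\lag$ to
the universal cover of $S_\lag$, and let
$\tilde\tau\colon\tilde X_\lag\to X_\tp$ be the projection. The nearby cycle
complex $\Psi_{X/S}:=R\tilde\tau_*\bz$ carries the monodromy action of
$\pi_1(S_\lag)$. Put $M:=\cM^\gp_{X/S}$, which is a sheaf of lattices.

We use two facts from \cite{AO}. First, cup product identifies $\ext^qM$ with
$\cH^q(\Psi_{X/S})$ \cite[Theorem 4.2.1]{AO}. Second,
$\tau_{\le1}\Psi_{X/S}$ is the complex
$[\cO_X\xrightarrow{\exp}\cM_X^\gp/P^\gp]$, so that $\delta^1$ is the log Chern
class
\[
 \ch\colon M\longrightarrow\cO_X^*[1]\longrightarrow\bz[2]
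\]
\cite[Theorem 4.2.2 and its proof]{AO}. Put $\ch^q:=(\ch\ot\id)\circ\eta_1$.

We call $X/S$ \emph{semistable} if $P$ and all the $\ocM_{X,x}$ are free, and the
basis elements of $P$ map to sums of pairwise disjoint sets of basis elements of
$\ocM_{X,x}$. This allows several parameters, horizontal divisors, and components
that cross themselves.

\begin{theorem}\label{nearby.t}
Let $X/S$ be as above, and let $q\ge1$.
\begin{enumerate}
\item $\delta^q=\ch^q+\cv^q_M$. In particular $2\delta^q=2\,\ch^q$.
\item If $X/S$ is semistable, then $\delta^q=\ch^q$.
\item For $r\ge2$ there is an isomorphism, compatible with monodromy,
\[
 \tau_{[q-r+1,q]}\Psi_{X/S}\ot\bz[1/r!]\cong
 \tau_{\ge q-r+1}L\Gamma^q(\tau_{\le1}\Psi_{X/S})\ot\bz[1/r!].
\]
Thus, after $r!$ is inverted, the differentials $d_r$ leaving the $q$-th row are
computed by $L\Gamma^q[\cO_X\to\cM_X^\gp/P^\gp]$.
\item For every $q\ge2$ there is a projective, smooth, saturated, and vertical
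family over the log disc whose log fiber has a class
$\Omega\in H^0(X,\ext^qM)$ with $\ch^q(\Omega)=0$ and $d_2(\Omega)\ne0$.
\end{enumerate}
In particular, for $q\ge2$, the identity $m\,\delta^q=m\,\ch^q$ holds for all
$X/S$ if and only if $m$ is even.
\end{theorem}

\begin{proof}
Binomial rings are stable under products and filtered colimits. So the
cosimplicial Godement resolution of $\bz$ on $\tilde X_\lag$ consists of sheaves
of binomial rings, and so does its direct image $R^\bullet$ on $X_\tp$. The
latter represents $\Psi_{X/S}$ with its cup product, and the monodromy group acts
on it. Statements (1) and (3) now follow from Theorem~\ref{abstract.t}.

For (2), put $L:=\ocM_X^\gp$. Its stalks have canonical bases, and its
generization maps are coordinate projections. Coordinatewise multiplication
therefore defines a product $*$ on the sheaf $L$. We have $x*x\equiv x\pmod2$,
and $P^\gp*P^\gp\subseteq P^\gp$ by semistability. Write $\ov x$ for the image of
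$x$ in $M=L/P^\gp$. The formula
\[
 x\wedge x'\longmapsto\ov x\ot\ov x{}'+\sq(\ov{x*x'})
\]
defines a map $\ext^2L\to\wext M$ over $\ext^2M$, and this map kills
$\ext^2P^\gp$. So it gives a morphism from the extension
\[
 0\longrightarrow P^\gp\ot M\longrightarrow\ext^2L/\ext^2P^\gp
 \longrightarrow\ext^2M\longrightarrow0
\]
to \eqref{alpha.e}. On the left hand terms it is the reduction modulo $2$ of the
well defined map $P^\gp\ot M\to M$ sending $p\ot\ov x$ to $\ov{p*x}$. Hence
$\alpha_M$ lifts to a morphism $\ext^2M\to M[1]$, and its Bockstein $\cv_M$ is
zero.

Statement (4) is proved in Section~\ref{example.s}.
\end{proof}

\begin{remark}
Statement (3) has the same shape as \cite[Theorem 2.8]{AS}, which concerns
commutative differential graded algebras satisfying a flatness condition. For
such algebras $\delta^q$ has no correction term \cite[\S3.3]{AS}. So in the
examples of (4), $\Psi_{X/S}$ has no model of that kind.
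\end{remark}

\section{Proof of the theorem on germs}\label{proof.s}

\subsection{Blocks}

By Proposition~\ref{extend.p}, we may work with a differentiable family $X$ over
an open subset $Y'$ of $\sA_P\times\bc^n$, with compact fiber $X_y$ over
$y=(v,0)$. At the end we restrict to $Y$.

Let $\mathsf B:=\sR_P\times\bc^n$, with base point $o:=(v,0)$. For $b=(\rho,w)$,
write $\sim_b$ for $\sim_{\supp\rho}$. We have maps $\pi\colon X\to\mathsf B$ and
$\arg\colon X_\lag\to\sT_P$, which together give $f_\lag$. For $W\subseteq X$ and
$V\subseteq\mathsf B$, put $W_V:=W\cap\pi^{-1}(V)$, $W_o:=W\cap X_y$, and
$W^\lag:=\tau_X^{-1}(W)$.

In a chart, a point of $X_{y,\lag}$ is a triple
$(a,\vartheta,z)\in\sR_Q\times\sT_Q\times\bc^k$ with $a|_P=v$. We have
\begin{equation}\label{rel.e}
 (a,\vartheta,z)\sim_F(a',\vartheta',z')\iff
 a=a',\ \ z=z',\ \ \vartheta=\vartheta'\text{ on }\langle\supp a,F\rangle .
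\end{equation}

The \emph{strata} of $X_y$ are the sets on which the rank of $\ocM_X^\gp$ takes a
given value. In a chart centered at $x$, the stratum through $x$ is
$\{v\}\times\{0\}\times\bc^k$. So the strata are $C^\infty$ manifolds.

\begin{definition}
A \emph{block} is a set $W=\{x\in\Omega:u_1(x)\ge0,\dots,u_r(x)\ge0\}$, given
together with the open set $\Omega\subseteq X$ and the real $C^\infty$ functions
$u_j$ on it, such that:
\begin{enumerate}
\item $W_V\to V$ is proper for some neighborhood $V$ of $o$;
\item at each $x\in W_o$, those $u_j$ that vanish at $x$ have independent
differentials on the stratum through $x$.
\end{enumerate}
A \emph{trivialization} of $W$ is a homeomorphism
$h\colon W_o^\lag\times V\to W_V^\lag$ over some neighborhood $V$ of $o$, such
that the maps $h_b:=h(\cdot,b)$ satisfy:
\begin{enumerate}
\item[(a)] $h_o=\id$ and $\arg\circ h_b=\arg$;
\item[(b)] $u_j(h_b(\xi))=0$ if and only if $u_j(\xi)=0$;
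\item[(c)] $\tau_Xh_b(\xi)=\tau_Xh_b(\xi')$ if and only if $\xi\sim_b\xi'$.
\end{enumerate}
The block is \emph{trivial} if it has a trivialization.
\end{definition}

Here functions on $X$ are also regarded as functions on $X_\lag$. By properness,
replacing $\Omega$ with a smaller neighborhood of $W_o$ does not change $W_V$ for
small $V$. In particular a block with $W_o=\emptyset$ is trivial.

Let $u$ be another real $C^\infty$ function on $\Omega$. The sets obtained by
intersecting a stratum with $\{u_j=0\text{ for }j\in J,\ u_j>0\text{ for }j\notin J\}$
are manifolds, and there are finitely many of them. Sard's theorem for $u$ on
these manifolds shows that, for almost every $c$, both $W\cap\{u\ge c\}$ and
$W\cap\{u\le c\}$ are blocks, with the additional functions $\pm(u-c)$. We say
that they are obtained by \emph{cutting} $W$.

\subsection{Pasting}

Choose a homomorphism $\ell\colon P\to\bn$ with $\ell^{-1}(0)=0$. For $s\in[0,1]$
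put $s\cdot(\rho,w):=(s^\ell\rho,sw)$. This contracts $\mathsf B$ to $o$, and $o$
has a basis of neighborhoods stable under the contraction. For $s>0$ the support
of $\rho$ is unchanged, so $\sim_{s\cdot b}$ and $\sim_b$ are the same relation.

\begin{lemma}\label{paste.l}
Let $W$ be a block. If $W_+:=W\cap\{u\ge0\}$ and $W_-:=W\cap\{u\le0\}$ are
trivial blocks, then $W$ is trivial.
\end{lemma}

\begin{proof}
Put $Z:=(W_+)_o$ and $H:=Z\cap\{u=0\}$. Attach an external collar by forming
\[
 \hat Z:=Z^\lag\cup\bigl(H^\lag\times[-1,0]\bigr),\qquad \xi=(\xi,0).
\]
Extend $\arg$ and the $u_j$ to the collar so that they do not depend on the
second coordinate. Declare that $(\xi,t)\sim_b(\xi',t')$ if $t=t'$ and
$\xi\sim_b\xi'$. We claim that there is a homeomorphism
$\kappa\colon Z^\lag\to\hat Z$ which preserves $\arg$, the zero sets of the
$u_j$, and all the relations $\sim_b$, and which satisfies $\kappa(\xi)=(\xi,-1)$
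for $\xi\in H^\lag$.

We follow Connelly's proof of the collaring theorem \cite{Co}. Take a chart
centered at $x\in H$. By the inverse function theorem, we can replace $z$ near
$x$ by real coordinates that include $u$ and those $u_j$ that vanish at $x$,
while keeping $a$. Varying $u$ with the other coordinates fixed gives a local
collar. By \eqref{rel.e}, it respects all the structures listed. So there are a
finite open cover $U_1,\dots,U_m$ of $H$, a number $\ep>0$, and identifications
of $U_i^\lag\times[-1,2\ep)$ with open subsets of $\hat Z$. These respect the
structures and agree with the external collar for $t\le0$.

Choose a partition of unity $\chi_i$ on $H$ with compact supports in the $U_i$.
Put $s_i:=\chi_1+\dots+\chi_i$, and
\[
 \hat Z_i:=Z^\lag\cup\{(\xi,t):-s_i(\xi)\le t\le0\}.
\]
Define a homeomorphism $\hat Z_{i-1}\to\hat Z_i$ as follows. For
$\xi\in U_i^\lag$, map $\{\xi\}\times[-s_{i-1}(\xi),\ep]$ onto
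$\{\xi\}\times[-s_i(\xi),\ep]$ by the increasing affine map, and use the identity
elsewhere. The $s_i$ are constant on the fibers of $\tau_X$, so this map
preserves the structures. The composite of these $m$ maps is the required
$\kappa$.

Now let $h^\pm$ be trivializations of $W_\pm$ over a common neighborhood $V$ that
is stable under the contraction. By (b) for the function $u$, the formula
\[
 \phi_b:=(h_b^+)^{-1}\circ h_b^-
\]
defines a continuous family of homeomorphisms of $H^\lag$. We have $\phi_o=\id$,
and $\phi_b$ preserves $\arg$, the zero sets of the $u_j$, and $\sim_b$. Let
$\psi_b\colon\hat Z\to\hat Z$ be the identity on $Z^\lag$, and on the collar put
\[
 \psi_b(\xi,t):=(\phi_{|t|\cdot b}(\xi),\,t).
\]
The two definitions agree at $t=0$. The $\psi_b$ form a continuous family of
homeomorphisms with $\psi_o=\id$, and they preserve $\arg$ and the zero sets.
Moreover $\psi_b$ preserves $\sim_b$, because $\sim_{|t|\cdot b}$ equals $\sim_b$
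for $t\ne0$.

It follows that $h_b^+\kappa^{-1}\psi_b\kappa$ is again a trivialization of
$W_+$. On $H^\lag$ it equals $h_b^+\phi_b=h_b^-$. So it glues with $h^-$ to a
homeomorphism $W_o^\lag\times V\to W_V^\lag$ satisfying (a) and (b). Two points
that satisfy either side of (c) lie together in $W_+^\lag$ or together in
$W_-^\lag$. Hence (c) holds as well.
\end{proof}

\subsection{Induction on the strata}

\begin{proposition}\label{blocks.p}
Every block is trivial.
\end{proposition}

\begin{proof}
We use induction on the maximum $d$ of the rank of $\ocM^\gp_{X,x}$ for
$x\in W_o$, starting with $d=-1$ for $W_o=\emptyset$.

Choose finitely many $C^\infty$ functions $\chi_i$, each with compact support in
a chart centered at a point of $W_o$, such that $\max_i\chi_i\ge1$ on $W_o$. Cut
successively along the $\chi_i$, at generic levels in $(0,1)$. For each of the
resulting blocks, the part over $o$ is empty or lies in one of these charts. By
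Lemma~\ref{paste.l}, we may therefore assume that $\Omega$ is open in
$\sA_Q\times\bc^n\times\bc^k$, with $Q^\gp$ of rank at most $d$.

Cut once more, along $\nu(a)=\ep$ for a small generic $\ep>0$. On the outer block
$W\cap\{\nu\ge\ep\}$ we have $a\ne v$, so the rank of $\ocM^\gp$ is less than $d$
there. This block is trivial by induction. It remains to trivialize the inner
block $W':=W\cap\{\nu\le\ep\}$.

Let $D:=\{z:(v,0,z)\in W\}$, a compact manifold with corners. Choose a compact
neighborhood $D'$ of $D$ with $\{v\}\times\{0\}\times D'\subseteq\Omega$, and
extend the $u_j$ to a neighborhood of this set in
$\bc^\Sigma\times\bc^n\times\bc^k$. For $(a,w)$ near the origin, the set
\[
 \{z\in D':u_j(a,w,z)\ge0\text{ for all }j\}
\]
misses the frontier of $D'$. By condition (2) in the definition of a block, these
sets form a proper family of manifolds with corners, submersive on each face.
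Ehresmann's theorem trivializes this family over a small ball, compatibly with
the faces.

The sets $W\cap\{\nu\le\ep,\ |w|\le\ep\}$ are compact for small $\ep$, and they
decrease to $\{v\}\times\{0\}\times D$. So they lie in $\{z\in D'\}$ when $\ep$ is
small. For such $\ep$ we obtain a homeomorphism
\[
 (W'\cap\{|w|<\ep\})^\lag\cong K_\ep\times\sT_Q\times\{|w|<\ep\}\times D .
\]
It changes only the coordinate $z$, in a way that depends only on the underlying
point of $X$. It carries the zero sets of the $u_j$ to the corresponding faces of
$D$. In these coordinates put
\[
 h\bigl((a,\vartheta,z),(\rho,w)\bigr):=(\gamma(a,\rho),\vartheta,w,z),
\]
with $\gamma$ as in Proposition~\ref{local.p}. This is a homeomorphism satisfying
(a), and it satisfies (b) for the $u_j$ and for $\ep-\nu$. For fixed $(\rho,w)$,
two points have the same image under $\tau_Xh$ if and only if $a=a'$, $z=z'$, and
$\vartheta=\vartheta'$ on
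\[
 \supp\gamma(a,\rho)=\langle\supp a,\supp\rho\rangle .
\]
By \eqref{rel.e}, this is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{germ.t}]
A relatively compact open neighborhood $\Omega$ of $X_y$ in the extended family
is a block with $r=0$. Indeed, it is proper over the complement of the image of
its frontier. Let $h$ be a trivialization of it. Because $f$ is proper, after
shrinking $Y$ we may assume that the original family is the part of $\Omega_V$
over $Y$. By (a), $h$ restricts over $Y_\lag\subseteq\sT_P\times\mathsf B$ to a
homeomorphism $X_{y,\lag}\times_{y_\lag}Y_\lag\to X_\lag$. Two points with the
same image in $X_\tp$ have the same image in $Y_\tp$, and hence in $\mathsf B$.
The description of the fibers of $\tau_Xh$ now follows from (c).
\end{proof}

\section{Abelian varieties}\label{example.s}

We now prove Theorem~\ref{nearby.t}(4), by twisting a degeneration of abelian
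varieties with a finite group.

\subsection{A lattice}

Let $N_0$ be the ring of Hurwitz quaternions, spanned by $1,i,j,k$ and
$\zeta:=(1+i+j+k)/2$. The group $G:=\{\pm1,\pm i,\pm j,\pm k\}$ acts on it by left
multiplication. Let $L_0$ be the dual lattice, and put
\[
 \omega(x,x'):=\operatorname{Re}\bigl(x\,(i+j)\,\ov{x'}\bigr).
\]
This form is alternating and $G$-invariant. It is integral, since a Hurwitz
quaternion of even norm has integer coordinates. Thus $\omega\in(\ext^2L_0)^G$.
We define $\alpha$ and $\cv$ for $G$-lattices by the same exact sequences as for
sheaves. The interpretation of $\alpha(\omega)$ through quadratic refinements,
used below, also appears in \cite{PS}.

\begin{lemma}\label{lattice.l}
The class $\cv(\omega)\in H^2(G,L_0)$ is not zero.
\end{lemma}

\begin{proof}
We first show that $\alpha(\omega)\in H^1(G,L_0/2)$ is not zero. Otherwise
$\omega$ has an invariant lift $\sum a_s\ot b_s\in\wext L_0$. Then
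$\varphi(x):=\sum a_s(x)b_s(x)$ is an invariant function $N_0\to\bz/2$ with
\[
 \varphi(x+x')=\varphi(x)+\varphi(x')+\omega(x,x').
\]
Hence $\varphi(x+gx)=\omega(x,gx)$ in $\bz/2$ for all $g\in G$. In particular
$\varphi(1+j)=\omega(1,j)=1$. On the other hand $\zeta+i\zeta=i+k$ and
$\zeta(i+j)\ov\zeta=j+k$, so
\[
 \varphi(i+k)=\omega(\zeta,i\zeta)=\operatorname{Re}\bigl((j+k)(-i)\bigr)=0 .
\]
Since $i+k=i(1+j)$, this contradicts invariance.

The element $-1\in G$ acts trivially on $\wext L_0$. So every cocycle
representing $\alpha(\omega)$ vanishes at $-1$. If $\cv(\omega)=0$, then some such
cocycle lifts to a cocycle $c\colon G\to L_0$, and $c(-1)=2m$ for some
$m\in L_0$. Since $-1$ is central and acts on $L_0$ by $-1$, the cocycle identity
gives $2c(g)=(1-g)c(-1)$. Thus $c(g)=(1-g)m$ is a coboundary. This contradicts
$\alpha(\omega)\ne0$.
\end{proof}

\subsection{The degeneration}

Let $N:=N_0\oplus\bz^{q-2}$, with $G$ acting trivially on the second summand. Its
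dual is $L=L_0\oplus\bigoplus_{s=1}^{q-2}\bz e_s$. Give $N$ the $G$-invariant
form which is the quaternion norm on $N_0$ and the standard form on $\bz^{q-2}$.
Choose $m>0$ so that all vertices of the Voronoi decomposition of the lattice
$mN$ lie in $N$.

The cones over the Voronoi cells form a fan in $N_\br\times\br_{\ge0}$. Let
$\lambda\in mN$ act on it by $(x,t)\mapsto(x+t\lambda,t)$. By Mumford's
construction \cite{Mu}, the quotient of the corresponding toric variety over the
unit disc is a projective family $\mathcal Y$ of degenerating abelian varieties.
The polarization comes from the convex function
$\max_{\lambda\in mN}(\lambda\cdot x-|\lambda|^2/2)$, whose domains of linearity
are the Voronoi cells. With its toric log structure, $\mathcal Y$ is smooth and
vertical over the log disc. Its special fiber $Y_0$ is reduced, because the
vertices lie in $N$. Hence the family is saturated (see \cite[\S7.1]{AO}).

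The group $G$ acts on $\mathcal Y$. It fixes the point $p\in Y_0$ that corresponds
to the cell around the origin. An element of $mN$ multiplies each character in
$L$ by a power of the parameter of the disc. So the characters define a
$G$-equivariant map
\[
 L\longrightarrow\Gamma(Y_0,\cM^\gp_{Y_0}/\bn^\gp),
\]
and this map induces an isomorphism $L\cong\cM^\gp_{Y_0/S,p}$.

Let $Z'$ be a simply connected smooth projective variety on which $G$ acts freely
\cite{Se}, and put $Z:=Z'/G$. The family $(\mathcal Y\times Z')/G$ is projective,
smooth, saturated, and vertical. Its log fiber is $X=(Y_0\times Z')/G$, and $p$
defines a section $\sigma\colon Z\to X$ of the projection. The $G$-module $L$
defines local systems $\cL_Z$ on $Z$ and $\cL$ on $X$. We obtain a map $\cL\to M$
which lifts to $\cM_X^\gp/\bn^\gp$ and which becomes an isomorphism after
pullback by $\sigma$.

Because of the lift, $\ch^j$ vanishes on $\ext^j\cL$ for every $j$. The invariants
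$\omega$ and $e_s$ give global sections of $\ext^2M$ and $M$. Put
\[
 \Omega:=\omega\wedge e_1\wedge\dots\wedge e_{q-2}\in H^0(X,\ext^qM).
\]
Then $\ch^q(\Omega)=0$. By Theorem~\ref{nearby.t}(1), we have $d_2(e_s)=0$ and
$d_2(\omega)=\cv_M(\omega)$. The Leibniz rule gives
\[
 d_2(\Omega)=\cv_M(\omega)\wedge e_1\wedge\dots\wedge e_{q-2}.
\]
The pullback of this class by $\sigma$ is the image of $\cv(\omega)$ under
\[
 H^2(G,L_0)\longrightarrow H^2(G,\ext^{q-1}L)\longrightarrow H^2(Z,\ext^{q-1}\cL_Z).
\]
The first map is induced by multiplication with $e_1\wedge\dots\wedge e_{q-2}$,
which is a split injection of $G$-modules. The second map is injective because
$Z'$ is simply connected. So $d_2(\Omega)\ne0$ by Lemma~\ref{lattice.l}. This
completes the proof of Theorem~\ref{nearby.t}. \qed

\end{document}
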